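\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{$\Box$\par\addvspace{12pt}}

\title{A Short Proof of a Combination Result for Semistability at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 1-ended finitely presented group is semistable at $\infty$ if all proper rays in its Cayley 2-complex are properly homotopic. We give a short proof of the following combination result of M.~Mihalik.

\medskip

\noindent{\bf Main Theorem.} Let $\mathcal G$ be a connected reduced graph of groups with finitely presented vertex groups and infinite finitely generated edge groups. Assume that every vertex group with no incident edge group of finite index is 1-ended and semistable at $\infty$. Then $\pi_1(\mathcal G)$ is 1-ended and semistable at $\infty$.

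\medskip

The proof takes place in the Bass--Serre tree of spaces. It involves no induction on $\mathcal G$ and no earlier combination theorem. Mihalik's theorem on near ascending HNN-extensions, which was the main step of the original proof, is obtained as a consequence.
\end{abstract}

\section{Introduction}

A connected locally finite complex is {\it semistable at $\infty$} when proper rays that determine the same end are always properly homotopic. It is {\it simply connected at $\infty$} when every compact set $C$ lies in a compact set $D$ such that all loops outside $D$ contract outside $C$. For a finitely presented group $G$, these properties and the number of ends are read off from the universal cover of any finite complex with fundamental group $G$ (see \cite{G}). Semistability makes the fundamental group at $\infty$ of a 1-ended group independent of the base ray, and it forces $H^2(G,\mathbb ZG)$ to be free abelian. To our knowledge it is still undecided whether every finitely presented group has this property. The classes for which it has been verified are catalogued in \cite{Man}. For graphs of groups the basic result is due to M.~Mihalik and S.~Tschantz.

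\begin{theorem}[\cite{MT}]\label{MT}
A finite graph of groups with finitely generated edge groups, and with finitely presented vertex groups that are semistable at $\infty$, has a fundamental group that is semistable at $\infty$.
\end{theorem}

In 2022 Mihalik showed that, when the edge groups are infinite, a finite index condition can take the place of semistability at a vertex. His result is our Main Theorem.

\begin{theorem}[Theorem 1.3, \cite{Near}]\label{Main}
Let $\mathcal G$ be a connected reduced graph of groups with finitely presented vertex groups and infinite finitely generated edge groups. Assume that every vertex group with no incident edge group of finite index is 1-ended and semistable at $\infty$. Then $G=\pi_1(\mathcal G)$ is 1-ended and semistable at $\infty$.
\end{theorem}

Here {\it reduced} means that the group of an edge with distinct end points is a proper subgroup of both vertex groups. For a loop, either of the two images of the edge group may supply the subgroup of finite index. As is implicit in \cite{Near}, the graph is finite. (A reduced graph of groups with finitely generated fundamental group is always finite.)

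The only earlier proof we know is the one in \cite{Near}. It is an induction on the number of vertices, which calls on Theorem \ref{MT}, on a theorem of G.~Conner and Mihalik about commensurated subgroups \cite{CM}, and on (Theorem 3, \cite{M86}). It also needs the following result on {\it near ascending} HNN-extensions, whose proof occupies most of that paper. The ascending case $H_1=H_0$ goes back to \cite{M85}.

\begin{theorem}[Theorem 1.4, \cite{Near}]\label{HNN}
Let $H_1$ be a finite index subgroup of an infinite finitely presented group $H_0$, and let $\phi:H_1\to H_0$ be a monomorphism. The HNN-extension $H_0\ast_\phi$ is 1-ended and semistable at $\infty$. It is simply connected at $\infty$ whenever $H_0$ is 1-ended.
\end{theorem}

We use none of these results, not even the ascending case. The one fact about semistability that we quote is its standard reformulation in terms of loops (Theorem \ref{ML}).

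Our argument has two parts, both carried out in the tree of spaces $X$ for $\mathcal G$. First, from any vertex of the Bass--Serre tree one can follow edges of finite index, without backtracking, either forever or until a 1-ended semistable vertex group is reached. Sliding along this path shows that paths in a single vertex space can be pushed toward infinity. Second, a compact set $C$ lies over a finite subtree, and the rest of $X$ consists of simply connected halfspaces that miss $C$. For a path in such a halfspace only the end points matter, and these are controlled by counting components.

Several ingredients are adapted from earlier work. Sliding paths across edges of finite index comes from \cite{M85} and \cite{Near}. In particular, Lemma \ref{step} is an equivariant form of (Lemma 4.2, \cite{Near}), and edges of finite index are followed in $\mathcal G$ itself at the end of \cite{Near}. Our count of components replaces (Lemma 4.4, \cite{M85}) and (Lemma 4.10, \cite{Near}), which are applied there to the simply connected region below a level of the height function. Halfspaces are used to study asymptotic properties of groups in \cite{Sh} and \cite{MS}, and notions of semistability of a subgroup inside a larger space or group appear in \cite{GGM} and \cite{Man}. The simplification comes from following the edges in the tree, and from cutting $X$ along a finite subtree instead of a level set.

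Background is collected in \S\ref{Prelim}. Single vertex spaces are treated in \S\ref{Vertex}. We prove the Main Theorem in \S\ref{PMain} and deduce Theorem \ref{HNN} in \S\ref{PHNN}.

\section{Semistability and Tree of Spaces Preliminaries}\label{Prelim}

Let $K$ be a connected locally finite CW complex. A subset is {\it bounded} if it has compact closure. If $C$ is a finite subcomplex, then $K-C$ has finitely many components, each unbounded component contains a proper ray, and the union of $C$ with the bounded components is a finite subcomplex. Homotopies of paths and of based loops fix the end points. We shorten ``semistable at $\infty$'' to ``semistable''.

\begin{theorem}[Theorem 2.1, \cite{M83}; see also 16.1.2, \cite{G}]\label{ML}
Let $K$ be 1-ended and let $r$ be a proper ray in $K$. Then $K$ is semistable if and only if every compact set $C$ lies in a compact set $D$ with the following property. For every compact set $E$ and all sufficiently large integers $n$, each loop in $K-D$ based at $r(n)$ is homotopic in $K-C$ to a loop in $K-E$.
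\end{theorem}

We need a version for paths. Say that a subset $Z\subset K$ is {\it pushable in $K$} if every compact set $C\subset K$ lies in a compact set $D$ with the following property.

\medskip

\noindent (P) {\it For every compact set $E$ there is a compact set $F$ such that each path in $Z-D$ with end points outside $F$ is homotopic in $K-C$ to a path in $K-E$.}

\medskip

\noindent Enlarging $D$ or $F$ preserves (P).

\begin{lemma}\label{paths}
If $K$ is 1-ended and semistable, then $K$ is pushable in $K$.
\end{lemma}

\begin{proof}
Fix a proper ray $r$. Given $C$, take $D$ from Theorem \ref{ML}. Given $E$, choose a compact set $F\supset D\cup E$ such that $K-F$ is path connected. Let $\alpha$ be a path in $K-D$ with end points outside $F$. For a large $n$, join $r(n)$ to these end points by paths $\beta_0$ and $\beta_1$ in $K-F$. The loop $\beta_0\alpha\beta_1^{-1}$ is homotopic in $K-C$ to a loop $\gamma$ in $K-E$. Hence $\alpha$ is homotopic in $K-C$ to $\beta_0^{-1}\gamma\beta_1$, which misses $E$.
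\end{proof}

From now on $\mathcal G$ and $G$ are as in Theorem \ref{Main}. The group $G$ acts without inversions on the Bass--Serre tree $T$, with vertex stabilizers $G_v$ and edge stabilizers $G_e$.

We recall the tree of spaces (compare \cite{SW}). Fix a finite generating set for each edge group of $\mathcal G$. For each vertex group, fix a finite presentation whose generators include the images of the generators of the incident edge groups. Replace each vertex of $T$ by a copy of the Cayley 2-complex of its group. Replace each edge $e$ by a cylinder $X_e\times[-1,1]$, where $X_e$ is a copy of the Cayley graph of its group, and glue the two ends of the cylinder to the corresponding cosets in the two Cayley 2-complexes. Subdivide the cylinder along $X_e\times\{0\}$, which we identify with $X_e$. The result is a locally finite 2-complex $X$.

We call $X_e$ an {\it edge space}. The {\it vertex space} $X_v$ is the Cayley 2-complex at $v$ together with the half cylinders attached to it, and $Z_v$ denotes the 1-skeleton of $X_v$. For a subtree $S\subset T$ put $X_S=\bigcup_{v\in S}X_v$. The construction has the following properties.

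\begin{itemize}
\item[(T1)] The groups $G$, $G_v$ and $G_e$ act cocompactly, as covering transformations, on $X$, $X_v$ and $X_e$ respectively. Each $X_v$ is simply connected, and each $X_e$ is an infinite connected graph.
\item[(T2)] If $e$ joins $v$ and $w$, then $X_v\cap X_w=X_e$. All other pairs of distinct vertex spaces are disjoint, and distinct edge spaces are disjoint. A compact set meets only finitely many vertex spaces and edge spaces.
\item[(T3)] For every subtree $S$, the complex $X_S$ is simply connected.
\end{itemize}

Property (T3) follows from (T1), (T2) and van Kampen's theorem. It does not require the edge spaces to be simply connected. In particular, $X$ is simply connected, so the behavior of $G$ at $\infty$ is that of $X$. Likewise the behavior of $G_v$ at $\infty$ is that of $X_v$.

\section{Vertex Spaces are Pushable}\label{Vertex}

An oriented edge $e$ of $T$ with initial vertex $v$ is an {\it exit} of $v$ if $G_e$ has finite index in $G_v$. By hypothesis, if $v$ has no exit then $X_v$ is 1-ended and semistable.

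\begin{lemma}\label{exits}
Every vertex $v$ of $T$ begins an edge path $(e_0,e_1,\ldots)$ with distinct vertices $v=v_0,v_1,\ldots$, such that each $e_i$ is an exit of $v_i$, and the path either is infinite or ends at a vertex with no exit. (The path may have length $0$.)
\end{lemma}

\begin{proof}
Follow exits for as long as possible. Since $T$ is a tree, we need only show that we are never forced to backtrack. So suppose that $e$ is an exit from $u$ to $w$, and that the reversed edge $\bar e$ is an exit of $w$. We find another exit of $w$.

If $G_e\ne G_w$, take $g\bar e$ for any $g\in G_w-G_e$. If $G_e=G_w$, then $e$ projects to a loop because $\mathcal G$ is reduced. So $gu=w$ for some $g\in G$. Then $ge$ is an exit of $w$, and $ge\ne\bar e$ because there are no inversions.
\end{proof}

\begin{lemma}\label{step}
If $e$ is an exit of $v$, there is a proper cellular map $h_e:Z_v\times[0,1]\to X_v$ with $h_e(z,0)=z$ and $h_e(z,1)\in X_e$ for all $z\in Z_v$.
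\end{lemma}

\begin{proof}
The group $G_e$ acts freely on the cells of $Z_v$ with finitely many orbits. We define $h_e$ on one cell from each orbit and extend $G_e$-equivariantly. For a vertex $z$, map $\{z\}\times[0,1]$ to an edge path in $X_v$ from $z$ to $X_e$. For an edge $a$, the map is now prescribed on three sides of the square $a\times[0,1]$. Map the fourth side $a\times\{1\}$ to an edge path in the connected graph $X_e$, and fill in the square using the simple connectivity of $X_v$. The map is proper because $G_e$ acts cocompactly on the domain and properly on the target.
\end{proof}

\begin{lemma}\label{factor}
For each vertex $v$ of $T$ there is a 1-ended semistable complex $K_v$ containing $Z_v$, and a proper map $f_v:K_v\to X$ that restricts to the inclusion on $Z_v$.
\end{lemma}

\begin{proof}
Take the path of Lemma \ref{exits}. Let $J=[0,n]$ if it has finite length $n$, and let $J=[0,\infty)$ otherwise. Define $h:Z_v\times J\to X$ by
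$$h(z,0)=z,\qquad h(z,i+t)=h_{e_i}(h(z,i),t)\quad(0\le t\le1).$$
This makes sense because $h(z,i+1)\in X_{e_i}\subset Z_{v_{i+1}}$. The strip $Z_v\times[i,i+1]$ is mapped properly into $X_{v_i}$. The $v_i$ are distinct, so a compact set meets only finitely many $X_{v_i}$. Hence $h$ is proper. We identify $Z_v$ with $Z_v\times\{0\}$.

If the path is infinite, let $K_v=Z_v\times[0,\infty)$ and $f_v=h$. Any compact set in $K_v$ lies in a set $D=L\times[0,m]$ with $L$ a finite subgraph. Raising the second coordinate carries $K_v-D$ into itself, and eventually into the connected set $Z_v\times(m,\infty)$. So $K_v$ is 1-ended. Raising also moves any loop in $K_v-D$ off any compact set, while its base point travels up a vertical ray. So $K_v$ is semistable by Theorem \ref{ML}.

If the path ends at $w=v_n$, let $K_v$ be the mapping cylinder obtained by attaching $Z_v\times[0,n]$ to $X_w$ along the proper cellular map $(z,n)\mapsto h(z,n)$. (When $n=0$ this is $X_v$.) Let $f_v$ be $h$ on $Z_v\times[0,n]$ and the inclusion on $X_w$. Then $f_v$ is proper, and $K_v$ is a locally finite complex with a proper deformation retraction to $X_w$. Since $w$ has no exit, $X_w$ is 1-ended and semistable. Therefore so is $K_v$.
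\end{proof}

\begin{lemma}\label{vertex}
For each vertex $v$ of $T$, all proper rays in $Z_v$ converge to the same end of $X$, and $Z_v$ is pushable in $X$.
\end{lemma}

\begin{proof}
The first statement holds because $K_v$ is 1-ended and $f_v$ is proper. For the second, apply Lemma \ref{paths} to $K_v$. The compact set $f_v^{-1}(C)$ yields a set $D'$, and we put $D=C\cup f_v(D')$. The compact set $f_v^{-1}(E)$ then yields a set $F'$, and we put $F=f_v(F')$. A path in $Z_v-D$ with end points outside $F$ is a path in $K_v-D'$ with end points outside $F'$. Compose the resulting homotopy in $K_v$ with $f_v$.
\end{proof}

\section{The Proof of the Main Theorem}\label{PMain}

Fix a vertex $v_\ast$ of $T$ and a proper edge path ray $r$ in $Z_{v_\ast}$.

\begin{lemma}\label{oneend}
The complex $X$ is 1-ended.
\end{lemma}

\begin{proof}
Adjacent vertex spaces share an edge space, which contains a proper ray. By Lemma \ref{vertex} and the connectedness of $T$, every proper ray in every $Z_v$ converges to the same end of $X$ as $r$.

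Let $C$ be a finite subcomplex and $U$ an unbounded component of $X-C$. Only finitely many $Z_v$ meet $C$, so only finitely many vertices of $X$ lie in a bounded component of some $Z_v-C$. Hence $U$ contains an unbounded component of some $Z_v-C$, and with it a proper ray of $Z_v$. Thus $U$ is the component that contains a tail of $r$.
\end{proof}

\begin{proof} (of Theorem \ref{Main})
It remains to verify the condition of Theorem \ref{ML} for $X$ and $r$. Let $C\subset X$ be compact. Choose a finite subtree $S$ of $T$ that contains $v_\ast$ and every vertex $v$ for which $X_v$ meets $C$.

By Lemma \ref{vertex} there is a finite subcomplex $D_1\supset C$ that serves as the set $D$ in (P) for all $Z_v$ with $v\in S$. Add to $D_1$ the bounded components of all the graphs $X_e-D_1$. By (T2), $D_1$ is still a finite subcomplex, and now:

\medskip

\noindent $(\ast)$ {\it For each edge $e$ of $T$, all components of $X_e-D_1$ are unbounded.}

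\medskip

Call $e$ a {\it boundary edge} if exactly one of its end points is in $S$. The vertices that $e$ separates from $S$ span a subtree, and the {\it halfspace} $Y_e$ is the union of their vertex spaces. By (T2), (T3) and the choice of $S$, the halfspaces are pairwise disjoint, simply connected and disjoint from $C$. They cover $X-X_S$, and $Y_e\cap X_S=X_e$.

\medskip

\noindent{\bf The choice of $D$.} Let $e$ be a boundary edge and $F$ a finite subcomplex of $X$. For vertices $x,y$ of $X_e-D_1$, write $x\sim_F y$ if they are joined by an edge path each of whose edges lies in $X_e-D_1$ or in $Y_e-F$. This is an equivalence relation, and enlarging $F$ can only split its classes. Whatever $F$ is, there are no more classes than there are components of $X_e-D_1$. So we may choose a finite subcomplex $D_e$ for which the number of classes is as large as possible. Then $\sim_F$ is the same relation for all $F\supset D_e$.

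For all but finitely many $e$, the connected graph $X_e$ misses $D_1$. For these $e$ there is always just one class, and we take $D_e=\emptyset$. Hence $D=D_1\cup\bigcup_e D_e$ is a finite subcomplex, and:

\medskip

\noindent $(\ast\ast)$ {\it For every boundary edge and every finite subcomplex $F\supset D$, the relations $\sim_D$ and $\sim_F$ coincide.}

\medskip

Now let $E$ be compact. Choose a finite subcomplex $F\supset D\cup E$ that serves in (P) for all $Z_v$ with $v\in S$. Let $n$ be so large that $r(n)\notin F$, and let $\alpha$ be an edge path loop in $X-D$ based at $r(n)$. We show in two steps that $\alpha$ is homotopic in $X-C$ to a loop in $X-E$.

\medskip

\noindent{\bf Step 1: The halfspaces.} Since $\alpha$ is based in $X_S$, it is a concatenation of edge paths in $X_S$ and edge paths that lie in a halfspace $Y_e$ and have their end points in $X_e$. Let $\beta$ be a path of the second kind, running from $x$ to $y$. As $\beta$ misses $D$, we have $x\sim_D y$, and so $x\sim_F y$ by $(\ast\ast)$. Thus there is an edge path $\beta'$ from $x$ to $y$ each of whose edges lies in $X_e-D_1$ or in $Y_e-F$. The paths $\beta$ and $\beta'$ are homotopic in the simply connected set $Y_e\subset X-C$.

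Replace each such $\beta$ by $\beta'$. We obtain a loop $\alpha'$, homotopic to $\alpha$ in $X-C$, each of whose edges lies in $X-F$ or in $Z_v-D_1$ for some $v\in S$.

\medskip

\noindent{\bf Step 2: The vertex spaces of $S$.} Cut $\alpha'$ into as few edge paths as possible, each lying in $X-F$ or in a single $Z_v-D_1$ with $v\in S$. Suppose two consecutive pieces meet at a vertex $x\in F$. Then they lie in $Z_v-D_1$ and $Z_w-D_1$ with $v,w\in S$, and $v\ne w$ by minimality. So $x$ belongs to the edge space $X_e=Z_v\cap Z_w$. By $(\ast)$ there is an edge path $\delta$ in $X_e-D_1$ from $x$ to a vertex outside $F$. Insert $\delta\delta^{-1}$ at this point, adding $\delta$ to the first piece and $\delta^{-1}$ to the second. This is a homotopy in $X-C$, and the two pieces remain in $Z_v-D_1$ and $Z_w-D_1$.

Once this is done at every such junction, all pieces have their end points outside $F$. The pieces in $X-F$ already miss $E$. By (P), each of the others is homotopic in $X-C$ to a path in $X-E$. So $\alpha$ is homotopic in $X-C$ to a loop in $X-E$.

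\medskip

Finally, let $D^+$ be the union of the closed cells that meet $D$. By cellular approximation, any loop in $X-D^+$ based at $r(n)$ is homotopic in $X-D$ to an edge path loop. So $D^+$ satisfies the condition of Theorem \ref{ML}, and $G$ is semistable at $\infty$.
\end{proof}

\section{The Proof of Theorem \ref{HNN}}\label{PHNN}

\begin{proof}
A graph of groups with one vertex and one loop is reduced, and $H_1$ is infinite and finitely generated. So the first assertion is a case of Theorem \ref{Main}.

Now let $H_0$ be 1-ended. Then $H_1$ is 1-ended, and so is every edge space. Every vertex of $T$ has an exit. Hence the map $f_v$ of Lemma \ref{factor} has domain $Z_v\times[0,\infty)$, and it sends $Z_v\times\{i\}$ into $X_{v_i}$.

Let $C$ be compact. Choose a finite subcomplex $D\supset C$ that contains the projection of $f_v^{-1}(C)$ to $Z_v$ for each of the finitely many $v$ such that $X_v$ meets $C$. Enlarge $D$ as in $(\ast)$, so that every $X_e-D$ is connected. By cellular approximation it is enough to show that each edge path loop $\alpha$ in $X-D$ is homotopically trivial in $X-C$. The loop lies in $X_S$ for some finite subtree $S$, and we use induction on the number of vertices of $S$.

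Suppose first that $\alpha$ lies in a single $X_v$. If $X_v$ misses $C$, then $\alpha$ contracts in $X_v$. Otherwise $f_v$ gives a free homotopy in $X-C$ from $\alpha$ to a loop in $X_{v_i}$. For large $i$ this simply connected space misses $C$, and the loop contracts there.

In general, let $v$ be a leaf of $S$, let $e$ be its edge in $S$, and let $S'$ be the subtree left when both are removed. We may assume that $\alpha$ does not lie in $X_v$, and we base it in $X_{S'}$. Then $\alpha$ consists of paths in $X_{S'}$ and paths in $X_v$ with end points in $X_e$. For each path of the second kind, join its end points by an edge path in $X_e-D$. By the previous paragraph, the two paths are homotopic in $X-C$. These replacements produce an edge path loop in $X_{S'}-D$, which is homotopically trivial in $X-C$ by induction.
\end{proof}

\end{document}
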